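\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title{\textbf{Short Proofs for the Sizes of\\ Private Proximity Retrieval Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(L,s,r)$ \emph{private proximity retrieval intersection covering} (\emph{PPRIC}) code is a set of binary words of length $L$ and Hamming weight $s$ whose balls of radius $r+s$ intersect exactly in the ball of radius $r$ around zero. Zhang, Yaakobi, and Etzion gave the minimum size of such a code in six ranges of the ratio $L/s$, and showed that for $r=0$ six codewords require $L/s\ge 17/8$. Their lower bounds use theorems of Mills and Todorov on covering designs and a long case analysis. We give short proofs which need neither. The bound $17/8$ is obtained by assigning small integer weights to the codewords and counting once. The lower bounds in all six ranges follow from one lemma on transversals. In four ranges the exact values need a divisibility condition which is implicit in the original constructions; we state it and show that it cannot be omitted.
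\end{abstract}

\section{Introduction}

In private proximity retrieval, a user holds a record $x$ and wants the indices of the database records within distance $r$ of $x$, while each server should learn as little as possible about $x$. In the scheme of~\cite{EGKYZ,ZYE}, every server receives a copy of $x$ with $s$ bits flipped and reports the records within distance $r+s$ of that copy. The user then intersects the answers. The flip patterns form a code, and the size of the code is the number of servers.

\subsection{PPRIC Codes, Covering Designs, and Majority Games}

Let $N(L,s,r)$ be the smallest size of such a code for records of length $L$. The main theorem of Zhang, Yaakobi, and Etzion~\cite[Theorem~43]{ZYE} gives $N(L,s,r)$ in six ranges of $L/s$. It is completed by their result~\cite[Theorem~25]{ZYE} that the last range cannot be extended downwards, namely that $N(L,s,0)>6$ for $L/s<17/8$. The latter result separates PPRIC codes from covering designs. Its proof is the longest in~\cite{ZYE}, and goes through the possible patterns of intersecting triples and quadruples of codewords. The lower bounds in five of the six ranges are quoted from the work of Mills~\cite{Mil79} and Todorov~\cite{Tod85} on covering designs.

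Two other lines of work are close to our arguments. The first concerns transversals. Chv\'atal and McDiarmid~\cite{CM92} proved that any $m$ sets of size $s\ge2$ on $L$ points can be met by a set of at most
\begin{equation}
\label{eq:CM}
\frac{L+\lfloor s/2\rfloor m}{\lfloor 3s/2\rfloor}
\end{equation}
points. Henning and L\"owenstein~\cite{HL14} characterized equality for $s\ne3$.

The second concerns weighted majority games. The existence of weights is classically characterized by the absence of certain balanced lists of coalitions~\cite{Elg61,TZ99}, and the strong weighted majority games with six players were listed long ago; see~\cite{Isb59}. These results suggest looking for weights on the codewords. They do not apply directly, since a balanced list may repeat a coalition, whereas the definition of a PPRIC code only restricts sets of distinct coordinates.

\subsection{The New Proofs}

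We prove both theorems of~\cite{ZYE}. For the bound $17/8$, the main step is to find one codeword $F$ such that any two coordinates of $F$ together miss at least two codewords. The other five codewords can then intersect inside $F$ in only a few ways, and suitable weights can be written down at once. For the six ranges, we prove a quantitative variant of the theorem of Henning and L\"owenstein by an induction which follows the outline of theirs. The constructions are those of~\cite{ZYE}, and weights shorten their verification as well. The proofs use no outside results other than textbook facts on matchings.

All lower bounds are proved for all admissible parameters, and so are the exact values in the first and the last range. In the other four ranges the constructions of~\cite{ZYE} assume that $s$ is divisible by $2$, $4$, or $6$, although the theorem is stated there without this assumption. We prove the exact values under a condition which includes all these cases. Remark~\ref{rem:div} shows that each of the four statements is false if no condition is imposed.

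\subsection{Paper Organization}

Section~\ref{sec:basic} contains the definitions and two counting lemmas. The lower bounds are proved in Section~\ref{sec:lower} and the constructions are verified in Section~\ref{sec:upper}. They are combined into the main theorem in Section~\ref{sec:analysis}. Section~\ref{sec:conclusion} lists two remaining questions.

\section{PPRIC Codes and Basic Properties}
\label{sec:basic}

\subsection{Basic Definitions}

Throughout, $s\ge1$, $r\ge0$, and $L\ge 2s+r+1$ are integers. A binary word of length $L$ is identified with its support, a subset of $[L]=\{1,\dots,L\}$, and $B(x,\rho)$ is the Hamming ball of radius $\rho$ around $x$. A \emph{code} $C$ is a finite list of $s$-subsets of $[L]$, called \emph{codewords}. A nonempty code is an $(L,s,r)$ \emph{PPRIC code} if
\begin{equation}
\label{eq:def}
B(\varnothing,r)=\bigcap_{c\in C}B(c,r+s).
\end{equation}
The minimum size of such a code is $N(L,s,r)$. We allow repeated codewords, which affects neither~\eqref{eq:def} nor $N(L,s,r)$.

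The union of the codewords is denoted by $U(C)$. The \emph{degree} of a coordinate is the number of codewords containing it. A \emph{transversal} is a set of coordinates which meets every codeword, and $\tau(C)$ is the minimum size of a transversal. The \emph{intersection graph} of $C$ joins two codewords when they meet, and its components are the \emph{components} of $C$.

We use Hall's theorem and the following lemma of Gallai~\cite{LP86}: \emph{if each vertex of a connected graph is missed by some maximum matching, then the deletion of any vertex leaves a graph with a perfect matching.}

\subsection{Two Counting Lemmas}

The first lemma restates the definition, as in~\cite{ZYE}.

\begin{lemma}
\label{lem:criterion}
A nonempty code $C$ is an $(L,s,r)$ PPRIC code if and only if, for every $\gamma\ge1$, each set which meets every codeword in at least $\gamma$ coordinates has size at least $r+2\gamma+1$. In particular, such a code has $\tau(C)\ge r+3$.
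\end{lemma}
\begin{IEEEproof}
The distance from a set $Y$ to a codeword $c$ is $|Y|+s-2|Y\cap c|$. Hence~\eqref{eq:def} fails exactly when some $Y$ satisfies
\[
r<|Y|\le r+2\min_{c\in C}|Y\cap c|.
\]
Such a set violates the stated condition. Conversely, a set which violates the condition satisfies these inequalities after it is enlarged, if necessary, to size $r+1$.
\end{IEEEproof}

From now on, a \emph{weight} is a number assigned to a codeword, and the weight of a set of codewords is the sum of the weights of its members.

\begin{lemma}
\label{lem:weights}
Suppose that the codewords of $C$ have integer weights with total $2d+1$, and that the codewords containing any given coordinate have total weight at most $d$. Then $s\le d(L-2s)$. If the weights are nonnegative, then $C$ is an $(L,s,0)$ PPRIC code.
\end{lemma}
\begin{IEEEproof}
Denote the weights by $w(c)$. Counting by coordinates gives $\sum_c w(c)|Y\cap c|\le d|Y|$ for every set $Y$. For $Y=[L]$ this reads $(2d+1)s\le dL$. If the weights are nonnegative and $Y$ meets every codeword at least $\gamma\ge1$ times, it gives $(2d+1)\gamma\le d|Y|$. Thus $|Y|>2\gamma$, and Lemma~\ref{lem:criterion} applies.
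\end{IEEEproof}

\section{Bounds on the Size of PPRIC Codes}

\subsection{Lower Bounds}
\label{sec:lower}

We begin with the bound $17/8$. The first lemma will remove repetitions from a balanced list of coordinates. It is a small case of the known structure of closed alternating walks~\cite{BPS07}, and we include its proof. In a multigraph with red and blue edges, a closed walk of positive length is \emph{alternating} if its colors alternate cyclically.

\begin{lemma}
\label{lem:trail}
Consider a loopless multigraph with five vertices and at least one edge, whose edges are red or blue. If every non-isolated vertex is incident with both colors, then there is a closed alternating walk which repeats no edge.
\end{lemma}
\begin{IEEEproof}
We can walk forever with alternating colors, and some vertex recurs after an even number of steps. So closed alternating walks exist. In a shortest one, no vertex occupies two cyclic positions of the same parity, since the part between them would be a shorter one.

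Suppose that a shortest one uses an edge $uv$ twice. The two traversals have the same color, so they start at positions of the same parity, and hence from different ends of the edge. The walk therefore has the form $uv,W_1,vu,W_2$, where $W_1$ and $W_2$ are closed walks of odd length. Each of them visits at least three vertices, so they share a vertex $z$. Since $W_1$ begins and ends with the same color, we may reverse it, and this changes the parity of the position of $z$ in $W_1$. For one of the two directions, $z$ occupies two positions of the same parity, a contradiction.
\end{IEEEproof}

\begin{lemma}
\label{lem:F}
Every $(L,s,0)$ PPRIC code with six codewords has a codeword $F$ such that each set of at most two coordinates of $F$ misses at least two codewords.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:criterion}, for every $\gamma\ge1$,
\begin{equation}
\label{eq:balanced}
\text{no set of at most $2\gamma$ coordinates meets every codeword at least $\gamma$ times.}
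\end{equation}
Assume that every codeword $X$ has a subset $P_X$ of size at most two which misses at most one codeword. As there is no transversal of size two, $|P_X|=2$ and $P_X$ misses exactly one codeword, which we call $f(X)$.

If two codewords $X,X'$ were disjoint, then $f(X)=X'$ and $f(X')=X$, and $P_X\cup P_{X'}$ would violate~\eqref{eq:balanced} with $\gamma=2$. So any two codewords meet. Hence all degrees are at most three, since a coordinate of larger degree would extend to a transversal of size two. But $P_X$ meets $X$ twice and also meets four other codewords. It follows that both its coordinates have degree three, and that it meets each of these four codewords exactly once.

Let $X_1,\dots,X_k$ be a cycle of the map $f$, and list the $2k$ coordinates of $P_{X_1},\dots,P_{X_k}$, possibly with repetitions. A codeword on the cycle is met twice by its own pair and is missed by the preceding pair. Therefore every codeword contains exactly $k$ entries of the list.

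Fix any codeword $G$. We form a multigraph on the other five codewords, with one edge for each distinct coordinate $i$ in the list. If $i\in G$, the edge is red and joins the two other codewords which contain $i$. If $i\notin G$, it is blue and joins the two other codewords which miss $i$. For each $X\ne G$, both $G$ and $X$ contain half of the list, so as many entries lie in both as in neither. Thus $X$ is incident with a red edge if and only if it is incident with a blue one.

Lemma~\ref{lem:trail} now gives a set $Y$ of $2\gamma>0$ distinct coordinates, $\gamma$ red and $\gamma$ blue, with equally many of each color at every vertex. Then $|Y\cap G|=\gamma$. Any other codeword $X$ contains the red coordinates at $X$ and the blue coordinates not at $X$, so $|Y\cap X|=\gamma$ as well. This contradicts~\eqref{eq:balanced}.
\end{IEEEproof}

\begin{theorem}
\label{thm:six}
If $L/s<17/8$, then $N(L,s,0)>6$.
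\end{theorem}
\begin{IEEEproof}
Suppose that $N(L,s,0)\le6$. By repeating codewords we get a PPRIC code with exactly six. Take $F$ from Lemma~\ref{lem:F} and let $V$ consist of the other five codewords. Call a subset of $V$ a \emph{face} if some coordinate of $F$ lies in all its members. We will assign weights to $V$, with total $W$, and choose an integer $\theta$ so that
\begin{equation}
\label{eq:threshold}
\text{faces weigh at most $\theta$,\qquad non-faces weigh at least $\theta+1$,\qquad $W\le\theta+9$.}
\end{equation}

By the choice of $F$, the union of two faces has at most three members. So either one face of size three contains all the faces, or all faces have size at most two and those of size two meet pairwise. In the latter case they form a triangle or a star, possibly with no edges. Let $K$ be the union of the faces of size at least two. A codeword of $V\setminus K$ is called \emph{loose} if it meets $F$. Give weight $\theta$ to the loose codewords and weight $\theta+1$ to the codewords disjoint from $F$. The value of $\theta$ and the weights on $K$ are as follows.
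\begin{center}
\begin{tabular}{l|c|l|c}
faces of size at least two & $\theta$ & weights on $K$ & $W$ is at most\\ \hline
none & $1$ & & $10$\\
one edge, or the three edges of a triangle & $2$ & all $1$ & $11$\\
a star with at least two edges, some loose codeword & $3$ & center $1$, leaves $2$ & $12$\\
a star with at least two edges, no loose codeword & $1$ & center $0$, leaves $1$ & $6$\\
a triple and its three pairs & $0$ & all $0$ & $2$
\end{tabular}
\end{center}
In each row the faces weigh at most $\theta$, and $W\le\theta+9$. A minimal non-face is a codeword disjoint from $F$, two leaves of the star, the triangle of the second row, or a pair containing a loose codeword. The first three kinds weigh $\theta+1$. The last kind occurs only in the first three rows, where all weights are positive, so it weighs at least $\theta+1$. This proves~\eqref{eq:threshold}.

Let $d=W-\theta-1\le8$ and give $F$ the weight $d-\theta$, so that the total weight is $2d+1$. For a coordinate in $F$, the members of $V$ containing it form a face. Hence the codewords containing it weigh at most $d$. For a coordinate outside $F$, the members of $V$ missing it form a non-face, as otherwise there would be a transversal of size two. Hence the codewords containing it weigh at most $W-\theta-1=d$. Lemma~\ref{lem:weights} gives $s\le d(L-2s)\le 8(L-2s)$, that is, $L/s\ge17/8$.
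\end{IEEEproof}

We turn to general $r$, where only the inequality $\tau(C)\ge r+3$ is needed. Define
\[
\varphi(C)\triangleq |C|+\frac{2|U(C)|}{s}-3\tau(C).
\]
This quantity is additive over components. A \emph{triangle} now means three pairwise intersecting codewords with no common coordinate. A code $D$ is \emph{basic} if it is a single codeword or a triangle. Put $e(D)=0$ in the first case and $e(D)=|U(D)|-3s/2$ in the second. A triangle has exactly $2e(D)$ coordinates of degree one. Thus $\varphi(D)=2e(D)/s\ge0$ for every basic code.

We say that $D$ \emph{absorbs} a collection of sets if some minimum transversal of $D$ meets all of them. When $D$ is basic, every coordinate of $U(D)$ lies in a minimum transversal. So $D$ absorbs any sets which have a common coordinate in $U(D)$. The next lemma is a variant of~\cite[Claim~F]{HL14}.

\begin{lemma}
\label{lem:absorb}
Let $D$ be basic and let $J$ be a list of $s$-sets such that $D$ absorbs no pair from $J$. Then
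\[
\sum_{a\in J}|a\cap U(D)|\le s+2e(D).
\]
\end{lemma}
\begin{IEEEproof}
The sets $a\cap U(D)$ are pairwise disjoint, which settles the case $|D|=1$. For a triangle $\{x,y,z\}$ we must show that they contain at most $s$ of its coordinates of degree two. This is clear if at most one member of $J$ contains such coordinates. Otherwise, say that $a\in J$ meets $x\cap y$. Then the other members miss $z$, so one of them also meets $x\cap y$, and therefore $a$ misses $z$ too. All the coordinates in question thus lie in $x\cap y$.
\end{IEEEproof}

The first assertion below is the bound of Mills~\cite{Mil79}. The second replaces the theorem of Todorov~\cite{Tod85} for our purposes. The plan of deleting a coordinate of degree three and applying Hall's theorem to the remaining components is that of~\cite{HL14}.

\begin{lemma}
\label{lem:stability}
Every code $C$ satisfies $\varphi(C)\ge0$. If $\varphi(C)<1/2$, then all components of $C$ are basic.
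\end{lemma}
\begin{IEEEproof}
The second assertion implies the first. We use induction on $|C|$, the empty code being trivial. By additivity we may assume that $C$ is connected and $\varphi(C)<1/2$.

Suppose first that all degrees are at most two. Then $\tau(C)=|C|-\nu$, where $\nu$ is the matching number of the intersection graph. The deletion of any codeword lowers $\tau$, since otherwise it would lower $\varphi$ by at least one and make it negative. So each codeword is missed by a maximum matching, and Gallai's lemma gives $|C|=2\nu+1$. Since $2|U(C)|\ge s|C|$, we get $\varphi(C)\ge2|C|-3\tau(C)=\nu-1$. Hence $|C|$ is $1$ or $3$. In the latter case any two codewords meet, again by Gallai's lemma. So $C$ is basic.

Now suppose that some coordinate has degree at least three. Take one of maximum degree $\Delta$ and let $R$ consist of the codewords missing it. With $O=U(C)\setminus U(R)$ we have
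\[
\varphi(C)=\varphi(R)+\Delta+\frac{2|O|}{s}-3\bigl(\tau(C)-\tau(R)\bigr),\qquad \tau(C)\le\tau(R)+1 .
\]
As $\varphi(R)\ge0$, this forces $\Delta=3$, $\tau(C)=\tau(R)+1$, and $\varphi(R)<1/2$. So the components $D$ of $R$ are basic, and
\[
e\triangleq|O|+\sum_D e(D)=\frac{s\,\varphi(C)}{2}<\frac s4 .
\]
Let $a,b,c$ be the three deleted codewords. Since $\tau(C)>\tau(R)$,
\begin{equation}
\label{eq:distribute}
\text{$a,b,c$ cannot be distributed among components of $R$ so that each absorbs its share.}
\end{equation}
We show that $e\ge s/4$, which is a contradiction.

\noindent{\bf Case 1:} No component absorbs two of $a,b,c$.

By~\eqref{eq:distribute} and Hall's theorem, some $j$ of these codewords, $1\le j\le3$, together meet at most $j-1$ components. Lemma~\ref{lem:absorb} gives $js\le(j-1)s+2\sum_De(D)+j|O|\le(j-1)s+3e$, so $e\ge s/3$.

\noindent{\bf Case 2:} Some component $D$ absorbs two of them, say $a$ and $b$.

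By~\eqref{eq:distribute}, $c\subseteq U(D)\cup O$, and $c$ meets $U(D)$ because $|O|<s$. If $a$ and $b$ also lie in $U(D)\cup O$, then counting degrees gives $(|D|+3)s\le3(|U(D)|+|O|)$, so $e\ge s/3$. Thus we may assume that $a$ meets a component $D'\ne D$. By~\eqref{eq:distribute}, $D$ does not absorb $\{b,c\}$. If $b\subseteq U(D)\cup O$, then Lemma~\ref{lem:absorb} gives $2s\le s+2e$. So we may assume that $b$ also meets a component other than $D$, and then $D$ does not absorb $\{a,c\}$.

Since $D$ absorbs $c$, it follows from~\eqref{eq:distribute} that $a$ and $b$ meet no component besides $D$ and $D'$, and that $D'$ does not absorb $\{a,b\}$. Apply Lemma~\ref{lem:absorb} to $\{a,c\}$ and $\{b,c\}$ in $D$, and to $\{a,b\}$ in $D'$. The sum gives
\[
4s=|a|+|b|+2|c|\le3s+4e(D)+2e(D')+4|O|\le3s+4e,
\]
so $e\ge s/4$.
\end{IEEEproof}

\begin{corollary}
\label{cor:lower}
Let $N=N(L,s,r)$. Then $N+2L/s\ge3(r+3)$. If $N>2L/s$, then $N+2L/s\ge3(r+3)+\frac12$.
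\end{corollary}
\begin{IEEEproof}
Apply Lemmas~\ref{lem:criterion} and~\ref{lem:stability} to a PPRIC code of size $N$. If $Ns>2L$, then some coordinate has degree at least three, so some component is not basic.
\end{IEEEproof}

\subsection{Upper Bounds}
\label{sec:upper}

The following lemma is the principle behind Construction~1 of~\cite{ZYE}.

\begin{lemma}
\label{lem:union}
Let $C_1,\dots,C_p$, where $p\ge2$, be nonempty codes on pairwise disjoint sets of coordinates. If $\sum_i\tau(C_i)\ge r+3$, then their union is an $(L,s,r)$ PPRIC code.
\end{lemma}
\begin{IEEEproof}
Let $Y$ meet every codeword at least $\gamma\ge1$ times. The set $Y\cap U(C_i)$ remains a transversal of $C_i$ when any $\gamma-1$ of its coordinates are removed. Hence $|Y|\ge\sum_i(\tau(C_i)+\gamma-1)\ge r+2\gamma+1$, and Lemma~\ref{lem:criterion} applies.
\end{IEEEproof}

We need five small codes. Each is brought to codeword size $s$ by replacing every coordinate with the same number of copies, which does not change $\tau$.
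\begin{center}
\begin{tabular}{c|l|c|c|c|c}
code & codewords before copying & size & $\tau$ is at least & length & condition\\ \hline
$S$ & one $1$-set & $1$ & $1$ & $s$ & none\\
$T$ & the $2$-subsets of a $3$-set & $3$ & $2$ & $3s/2$ & $2\mid s$\\
$Q$ & the $3$-subsets of a $4$-set & $4$ & $2$ & $4s/3$ & $3\mid s$\\
$P$ & the $2$-subsets of a $4$-set & $6$ & $3$ & $2s$ & $2\mid s$\\
$M$ & five $4$-subsets of a $9$-set & $5$ & $3$ & $9s/4$ & $4\mid s$
\end{tabular}
\end{center}
To describe $M$, let the \emph{type} of a coordinate be the list of indices of the codewords containing it. The nine coordinates of $M$ have types
\[
12,\ 12,\ 12,\ 35,\ 35,\ 45,\ 45,\ 134,\ 234 .
\]
The weights $(2,2,1,1,3)$ have total $9$, and every type weighs $4$. By Lemma~\ref{lem:weights}, $M$ is a PPRIC code for $r=0$, also after copying. In particular $\tau(M)\ge3$.

The same argument verifies the code with six codewords from~\cite{ZYE}, and adapts it to every $s$.

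\begin{lemma}
\label{lem:sixcode}
If $17/8\le L/s<9/4$, then $N(L,s,0)\le6$.
\end{lemma}
\begin{IEEEproof}
Put $h=L-2s$ and $j=8h-s$, so that $0\le j<4h$. Take coordinates of the following types.
\[
\begin{array}{c|cccccc}
\text{type}&1234&125&345&136&236&46\\ \hline
\text{number}&h&5h-j&3h&2h&2h&4h-j
\end{array}
\]
There are $17h-2j=L$ coordinates. The third codeword has size $s+j$ and the others have size $s$. Remove any $j$ coordinates from the third codeword. The weights $(2,2,1,3,4,5)$ have total $17$, and every type weighs at most $8$. Lemma~\ref{lem:weights} completes the proof.
\end{IEEEproof}

\subsection{Analysis of the Bounds}
\label{sec:analysis}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Suppose that $\lambda\le L/s<\mu$, where $r$, $\lambda$, and $\mu$ are as in one of the following rows.
\[
\begin{array}{c|l|c|c|c|c}
&\text{condition}&\lambda&\mu&\text{value}&q\\ \hline
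1)&\text{none}&r+3&\infty&r+3&1\\
2)&m\in\mathbb Z,\ r+3<m\le3(r+3)/2&(3r+9-m)/2&(3r+10-m)/2&m&2\\
3)&r\text{ odd}&(9r+25)/12&(3r+9)/4&(3r+11)/2&6\\
4)&r\text{ even}&(3r+9)/4&(3r+10)/4&(3r+10)/2&4\\
5)&r>0\text{ even}&(3r+8)/4&(3r+9)/4&(3r+12)/2&2\\
6)&r=0&17/8&9/4&6&1
\end{array}
\]
Then $N(L,s,r)$ is at least the listed value. Equality holds whenever $q$ divides $s$, and more generally whenever $L\ge\lambda q\lceil s/q\rceil$.
\end{theorem}
\begin{IEEEproof}
Write $N=N(L,s,r)$ and $n=r+3$. In row 1), Lemma~\ref{lem:criterion} gives $N\ge n$. In the other rows, Corollary~\ref{cor:lower} gives $N>3n-2\mu$. In rows 2), 3), and 4), the number $3n-2\mu$ is one less than the listed value. In rows 5) and 6) we have $\mu=3n/4$, so $N>3n/2>2L/s$. The second part of the corollary then gives $N>(3n+1)/2$, which is again one less than the listed value.

For the upper bounds, row 6) is Lemma~\ref{lem:sixcode}. In the other rows assume first that $q\mid s$, and take the following numbers of copies of the small codes, on disjoint sets of coordinates:
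\[
1)\ nS,\qquad 2)\ (m-n)T+(3n-2m)S,\qquad 3)\ Q+\tfrac{n-2}{2}T,\qquad 4)\ M+\tfrac{n-3}{2}T,\qquad 5)\ P+\tfrac{n-3}{2}T .
\]
Each union uses $\lambda s\le L$ coordinates and has the listed number of codewords, and the transversal numbers of its parts add up to at least $n$. Each has at least two parts, so Lemma~\ref{lem:union} applies, except in row 4) with $r=0$. There the code is $M$, which was verified above.

In general, carry out this construction with $s'=q\lceil s/q\rceil$ in place of $s$, using $\lambda s'\le L$ coordinates, and shrink each codeword to size $s$. Shrinking codewords preserves the condition of Lemma~\ref{lem:criterion}.
\end{IEEEproof}

In particular, if $r$ is fixed and $L/s$ is a fixed number strictly inside one of the ranges, then equality holds for all large $s$.

\begin{remark}
\label{rem:div}
In~\cite[Theorem~43]{ZYE}, equality is stated with no condition on $s$. This is too strong in each of rows 2)--5). Indeed,~\eqref{eq:CM} and Lemma~\ref{lem:criterion} give $N(L,3,r)\ge4(r+3)-L$. Hence
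\[
N(9,3,1)\ge7,\qquad N(13,3,3)\ge11,\qquad N(16,3,4)\ge12,\qquad N(15,3,4)\ge13,
\]
whereas rows 2), 3), 4), and 5) list the values $6$, $10$, $11$, and $12$ for these parameters. Nor is it enough to assume that $s$ is large. For every odd $s\ge3$, the bound~\eqref{eq:CM} gives $N(3s,s,1)\ge7$, while row 2) lists the value $6$.
\end{remark}

\section{Conclusion and Future Research}
\label{sec:conclusion}

Both sides of the threshold $17/8$ come from weights. Every PPRIC code with $r=0$ and six codewords has weights as in Lemma~\ref{lem:weights} with total at most $17$, and the extremal code has the weights $5,4,3,2,2,1$. It would be interesting to find the threshold for seven codewords. Our proof does not extend directly, since Lemma~\ref{lem:trail} uses the fact that two odd cycles on five vertices must meet. A second question is to determine $N(L,s,r)$ in rows 2)--5) of Theorem~\ref{thm:main} when $\lambda s\le L<\lambda q\lceil s/q\rceil$.

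\end{document}
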